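\documentclass[12pt]{amsart}
\usepackage[top=3.4cm, bottom=3.4cm, left=2.4cm, right=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\width}{{\rm width}}
\newcommand{\Sep}{{\rm SS}_{\rm top}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
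\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Separating sets and set-connectedness for every exponent]{Separating sets, set-connectedness and the sharp Poincar\'e inequality for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caputo and Cavallucci related the $1$-Poincar\'e inequality to the width of sets and to the Minkowski content of separating sets in locally quasiconvex spaces. We remove the connectivity assumptions and the loss in the constants, and we treat every exponent. The infima of the separating ratio and of the Minkowski content agree for every finite measure on a complete separable space. For every $p\ge1$, the $p$-set-connectedness at two points is equivalent to a multiplicative pointwise inequality with the same constants. For $p>1$, a doubling space which is $p$-set-connected at all couples of points satisfies an Orlicz--Poincar\'e inequality with gauge $t^p\exp(\kappa\sqrt{\log t})$, and Ahlfors regular geodesic examples show that the order $\sqrt{\log t}$ is optimal. This settles the questions of Caputo and Cavallucci on set-connectedness and set-pencils. We also prove that max-connectivity with exponent $1$, in the sense of Eriksson-Bique and Gong, implies the $1$-Poincar\'e inequality.
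\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a doubling space, a Poincar\'e inequality says that for every function $g$ two given points can be joined by a curve along which $g$ has small integral. It is natural to ask how much is lost if one tests only characteristic functions, that is, if one only asks for curves which almost avoid a given set. This point of view goes back to \cite{EB1,EBG}. In \cite{CC2}, Caputo and Cavallucci showed that nothing is lost for the exponent $p=1$, provided that sets are measured with the Riesz potential, and they linked the condition to the separating sets of \cite{CC1}. In this paper we make their results exact and we determine the loss for $p>1$.

We begin with the notions of \cite{CC2}. A metric measure space $(\X,\sfd,\mm)$ is always complete and separable, and $x,y$ always denote distinct points. We write $\Gamma_{x,y}$ for the rectifiable curves from $x$ to $y$, and $\Gamma^\Lambda_{x,y}$ for those of length at most $\Lambda\sfd(x,y)$. For a Borel set $A$ and a Borel function $g\ge 0$ we put
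\[
\width^\Lambda_{x,y}(A):=\inf_{\gamma\in\Gamma^\Lambda_{x,y}}\ell(\gamma\cap A),\qquad W_{x,y}(g):=\inf_{\gamma\in\Gamma_{x,y}}\int_\gamma g\,\d s,
\]
where $\ell(\gamma\cap A):=\int_\gamma\chi_A\,\d s$ and $\inf\emptyset=+\infty$. The parameter $\Lambda$ is omitted when it is infinite. For $L\ge1$ the Riesz measure is $\mm^L_{x,y}:=\chi_{B^L_{x,y}}R_{x,y}\,\mm$, where
\[
R_{x,y}(z):=\frac{\sfd(x,z)}{\mm(B_{\sfd(x,z)}(x))}+\frac{\sfd(y,z)}{\mm(B_{\sfd(y,z)}(y))},\qquad B^L_{x,y}:=B_{2L\sfd(x,y)}(x)\cup B_{2L\sfd(x,y)}(y),
\]
and $R_{x,y}:=0$ at the two poles.

\begin{definition}[{\cite[Definition 3.1]{CC2}}]
Let $p\ge1$. The space is \emph{$(C,L,\Lambda)$ $p$-set-connected at $x,y$} if every Borel set $A$ satisfies
\begin{equation}\label{eq:sc}
\width^\Lambda_{x,y}(A)^p\le C\,\sfd(x,y)^{p-1}\,\mm^L_{x,y}(A).
\end{equation}
A \emph{$(C,L,\Lambda)$ $p$-set-pencil between $x,y$} is a probability measure $\alpha$ on $\Gamma^\Lambda_{x,y}$ such that \eqref{eq:sc} holds with $\int\ell(\gamma\cap A)\,\d\alpha(\gamma)$ in place of the width. We call the space \emph{$p$-set-connected} if it is $(C,L)$ $p$-set-connected, with $\Lambda=\infty$, at all couples of points and with the same $C,L$.
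\end{definition}

\begin{definition}
The class $\Sep(x,y)$ of \emph{separating sets} consists of the closed sets $\Omega$ which contain $x$ in their interior and do not contain $y$. The \emph{Minkowski content} of $\Omega$ with respect to a measure $\mu$ is
\[
\mu^+(\Omega):=\liminf_{r\to0}\frac{\mu(\overline B_r(\Omega)\setminus\Omega)}{r}.
\]
We set $\Col_r(\Omega):=B_r(\Omega)\setminus\Omega$. If $\Omega\in\Sep(x,y)$ and $0<r\le\sfd(y,\Omega)$, we call this set a \emph{collar of thickness $r$ between $x$ and $y$}.
\end{definition}

The \emph{separating ratio} of $A$ is $\mu(A)/\width_{x,y}(A)$. It is read as $0$ if the width is infinite and as $+\infty$ if the width is zero. By \cite[Theorems 1.6 and 5.5]{CC2}, in a path connected and locally $\Lambda$-quasiconvex space its infimum agrees with that of the Minkowski content up to the factor $\Lambda$. Neither the factor nor the assumptions are needed.

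\begin{theorem}\label{thm:infima}
Let $\mu$ be a finite Borel measure on a complete and separable metric space $(\X,\sfd)$, and let $x,y\in\X$. Then
\[
\inf_{\Omega\in\Sep(x,y)}\mu^+(\Omega)=\inf_{A\textup{ closed}}\frac{\mu(A)}{\width_{x,y}(A)}=\inf_{A\textup{ Borel}}\frac{\mu(A)}{\width_{x,y}(A)}=\Mod_1(\Gamma_{x,y},\mu).
\]
\end{theorem}

Completeness and finiteness cannot be dropped, see Remark \ref{rem:hyp}. Next we extend \cite[Theorem 1.4]{CC2}, which concerns $p=1$, assumes path connectedness and local quasiconvexity, and allows the constants to change from one condition to another.

\begin{theorem}\label{thm:pair}
Let $(\X,\sfd,\mm)$ be doubling. Fix $x,y\in\X$, $p\ge1$, $C>0$ and $L\ge1$, and write $d=\sfd(x,y)$ and $\mu=\mm^L_{x,y}$. The following are equivalent, with no change of constants:
\begin{itemize}
\item[(i)] $|u(x)-u(y)|^p\le Cd^{p-1}\int\lip u\,\d\mu$ for every Lipschitz $u$ with $\lip u\le1$ on $\X$;
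\item[(ii)] $|u(x)-u(y)|^p\le Cd^{p-1}\int g\,\d\mu$ for every $u\colon\X\to\R$ and every upper gradient $g\le1$ of $u$;
\item[(iii)] $W_{x,y}(g)^p\le Cd^{p-1}\int g\,\d\mu$ for every Borel $g\colon\X\to[0,1]$;
\item[(iv)] the space is $(C,L)$ $p$-set-connected at $x,y$;
\item[(v)] $\width_{x,y}(A)^p\le Cd^{p-1}\mu(A)$ for every closed set $A$;
\item[(vi)] $\big(\sum_i r_i\big)^p\le Cd^{p-1}\sum_i\mu(\Col_{r_i}(\Omega_i))$ for every finite family of pairwise disjoint collars between $x$ and $y$.
\end{itemize}
If $p=1$, the bounds $\lip u\le 1$ and $g\le1$ can be omitted, and the conditions are also equivalent to
\begin{itemize}
\item[(vii)] $\mu^+(\Omega)\ge1/C$ for every $\Omega\in\Sep(x,y)$.
\end{itemize}
\end{theorem}

By homogeneity, (i) is the multiplicative inequality
\[
|u(x)-u(y)|^p\le Cd^{p-1}\Big(\sup_\X\lip u\Big)^{p-1}\int\lip u\,\d\mu .
\]
Part of the case $p=1$ is in the literature. In \cite{CC3} local quasiconvexity is removed from the equivalence of (i) and (ii), and a version of \cite[Theorem 1.4]{CC2} is proved for a width defined through chains. Moreover, the analytic ingredient of Theorem \ref{thm:infima} is a variant of the theorem of Eriksson-Bique and Poggi-Corradini \cite[Theorem 1.3]{EBP2} that condenser capacities can be computed with locally Lipschitz functions. The new point in Theorem \ref{thm:pair} is the lossless passage from sets to functions when $p>1$, where the coarea inequality for the Minkowski content is no longer enough.

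We turn to conditions imposed at all couples of points. Below, $M_R$ is the centered maximal operator restricted to radii smaller than $R$.

\begin{theorem}\label{thm:global}
Let $(\X,\sfd,\mm)$ be doubling and let $p\ge1$. The following are quantitatively equivalent:
\begin{itemize}
\item[(a)] the space is $p$-set-connected;
\item[(b)] there are $C,L$ such that, for all $x,y$ and all Borel sets $A$,
\[
\width_{x,y}(A)\le C\,\sfd(x,y)\big(M_{L\sfd(x,y)}\chi_A(x)+M_{L\sfd(x,y)}\chi_A(y)\big)^{1/p};
\]
\item[(c)] there are $C,\lambda$ such that, for all balls $B$ of radius $r$ and all Lipschitz $u$ with $\lip u\le1$,
\[
\fint_B|u-u_B|\,\d\mm\le Cr\Big(\fint_{\lambda B}\lip u\,\d\mm\Big)^{1/p}.
\]
\end{itemize}
In particular, for $p=1$, condition \textup{(b)} is equivalent to the $1$-Poincar\'e inequality.
\end{theorem}

With a finite $\Lambda$ in the width, (b) is the max-connectivity of Eriksson-Bique and Gong \cite{EBG}. It was known to imply the $q$-Poincar\'e inequality for every $q>p$. Even for $p=1$ the endpoint was missing, see \cite[Section 3]{CC2} and \cite[Section 3.3]{Cap}. For $p>1$ one cannot expect the endpoint $q=p$: the model obstruction is given by two Euclidean spaces glued at one point \cite{EB1}. Our main result says precisely how close to the endpoint one can get. For $\kappa>0$ and $t\ge0$ let
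\[
\Phi_\kappa(t):=t^p\exp\Big(\kappa\sqrt{\log^+t}\,\Big).
\]

\begin{theorem}\label{thm:main}
Let $p>1$.
\begin{itemize}
\item[(1)] Let $(\X,\sfd,\mm)$ be doubling and $p$-set-connected. There are $\kappa,C,\lambda$, depending only on $p$ and on the constants in these two assumptions, such that
\begin{equation}\label{eq:orlicz}
\fint_B|u-u_B|\,\d\mm\le Cr\Big(1+\fint_{\lambda B}\Phi_\kappa(\lip u)\,\d\mm\Big)^{1/p}
\end{equation}
for all balls $B$ of radius $r$ and all Lipschitz $u$. Consequently, for every $q>p$, the $q$-Poincar\'e inequality holds with dilation $\lambda$ and constant $3C\exp\big(\frac{\kappa^2}{4p(q-p)}\big)$.
\item[(2)] Let $n>p$ be an integer and let $\beta>0$. There is a geodesic Ahlfors $n$-regular space which is $(C,L,\Lambda)$ $p$-set-connected at all couples of points, for some finite $C,L,\Lambda$, and has the following property. For every $\lambda\ge1$, the best constant in its $q$-Poincar\'e inequality with dilation $\lambda$ is at least
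\[
\exp\Big(\frac{\beta}{q-p}\Big)
\]
for all $q>p$ close enough to $p$. In this space \eqref{eq:orlicz} fails for all $C,\lambda$ if $\kappa^2<4p\beta$, and there are no $C,L$ for which every couple of points admits a $(C,L)$ $p$-set-pencil.
\end{itemize}
\end{theorem}

Thus every $p$-set-connected doubling space admits some $\kappa$, while no $\kappa$ works for all of them. In particular $\sqrt{\log t}$ cannot be replaced by any function of smaller order. A $q$-Poincar\'e constant of the order in (1) was obtained in \cite[Theorem 1.9]{EB1} under the stronger assumption of fine connectivity, which includes a bound on the length of the curves. Part (1) assumes no such bound, while the examples in (2) satisfy one. So the answer is the same for finite and for infinite $\Lambda$, and also for max-connectivity.

Nothing of this kind survives if only one couple of points is considered.

\begin{theorem}\label{thm:onepair}
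For every integer $n\ge2$ there are a geodesic Ahlfors $n$-regular space and two points $x,y$ in it with the following properties.
\begin{itemize}
\item[(1)] For every $p>1$ the space is $(C,L,\Lambda)$ $p$-set-connected at $x,y$, for some finite $C,L,\Lambda$.
\item[(2)] For $1\le q<n$ there are no $C,L$ such that all Lipschitz functions $u$ satisfy
\begin{equation}\label{eq:ptq}
|u(x)-u(y)|^q\le C\,\sfd(x,y)^{q-1}\int(\lip u)^q\,\d\mm^L_{x,y}.
\end{equation}
\item[(3)] For $1\le p<n$ there is no $p$-set-pencil between $x$ and $y$.
\end{itemize}
\end{theorem}

These results answer the questions in \cite[Remark 3.5]{CC2} for $p>1$. In order to deduce \eqref{eq:ptq} for $q>p$ from $p$-set-connectedness, the finiteness of $\Lambda$ is not needed, but the assumption at the single couple $x,y$ does not suffice. A $p$-set-pencil between $x$ and $y$ does imply \eqref{eq:ptq} for $q>p$, see Lemma \ref{lem:pencil}. Set-connectedness does not produce set-pencils at a fixed couple, and it does not produce uniform ones when it is assumed at all couples.

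\subsection{Collars and the idea of the proofs}
Consider a function $u$ on a segment with $0\le u'\le1$. Take values of $u$ which are $h$ apart, and after each of the corresponding points mark an interval of length $h$. The intervals are disjoint, their total length is almost the oscillation of $u$, and their density near a point is about $u'$. The same happens in a metric space for the collars of the sublevel sets of $u$, once we average over a common shift of the values. This turns a function $g\le1$ into a set of almost the same width and no larger measure. It reverses the procedure of \cite{CC2}, where a set is turned into its position function.

For Theorem \ref{thm:main}(1) we use the iteration over level sets of a maximal function from \cite{EB1,EB2}, see also \cite{KZ}. Each step costs a constant factor, and long steps waste information on the gradient. Levels which grow like $\exp(k^2)$ balance the two effects.

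For Theorem \ref{thm:main}(2) we glue two copies of $\R^n$ along a closed set, as in \cite{HK}. The building block is a Cantor set of dimension $n-p-\eps$, to which we add in every construction cube a solid cube of relative size $e^{-H/\eps}$. Obstacles of moderate size are avoided by crossing through the Cantor set, and very small ones by crossing through a solid cube. On the other hand, for $q<p+\eps$ the Cantor set has zero $q$-capacity, so only the exponentially small cubes count. The phenomenon is reminiscent of the failure of the endpoint in the theorem of Vol'berg and Konyagin on homogeneous measures \cite{VK}.

\subsection{Structure of the paper}
Section \ref{sec:prel} collects notation and standard estimates. In Section \ref{sec:collars} we pass from functions to collars and prove Theorems \ref{thm:infima} and \ref{thm:pair}. Theorem \ref{thm:global} is proved in Section \ref{sec:global} and Theorem \ref{thm:main}(1) in Section \ref{sec:orlicz}. Section \ref{sec:examples} contains the examples for Theorems \ref{thm:main}(2) and \ref{thm:onepair}.

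\section{Preliminaries}\label{sec:prel}

We write $B_r(A)=\{\sfd(\cdot,A)<r\}$ and $\overline B_r(A)=\{\sfd(\cdot,A)\le r\}$. If $B=B_r(z)$, then $\lambda B=B_{\lambda r}(z)$ and $u_B=\fint_Bu\,\d\mm$. The symbol $\lesssim$ denotes an inequality up to a constant which depends only on the data of the statement being proved.

\subsection{Curves, slopes and collars}
The local Lipschitz constant of $u$ is
\[
\lip u(a):=\limsup_{b\to a}\frac{|u(b)-u(a)|}{\sfd(a,b)},
\]
with value $0$ at isolated points. A Borel function $g\colon\X\to[0,\infty]$ is an upper gradient of $u$ if $|u(a)-u(b)|\le W_{a,b}(g)$ for all $a\ne b$. If $u$ is Lipschitz and $\gamma$ is parametrized by arc length, then $|(u\circ\gamma)'|\le(\lip u)\circ\gamma$ almost everywhere, so $\lip u$ is an upper gradient of $u$. The modulus $\Mod_p(\Gamma_{x,y},\mu)$ is the infimum of $\int g^p\,\d\mu$ over the \emph{admissible} functions, namely the Borel functions $g\colon \X\to[0,\infty]$ with $W_{x,y}(g)\ge1$.

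We say that a Borel function $\rho\ge0$ is a \emph{$\delta$-slope} of $u$ if
\[
|u(a)-u(b)|\le\rho(a)\,\sfd(a,b)\qquad\text{whenever }\sfd(a,b)<\delta .
\]
In that case $\lip u\le\rho$.

\begin{lemma}\label{lem:collarwidth}
Let $A$ be the union of pairwise disjoint collars $\Col_{r_i}(\Omega_i)$, $i=1,\dots,N$, between $x$ and $y$. For every $w<\sum_ir_i$ there is a closed set $F\subseteq A$ with $\width_{x,y}(F)\ge w$. In particular $\width_{x,y}(A)\ge\sum_ir_i$.
\end{lemma}

\begin{proof}
For small $\eps>0$ let $F_i:=\{\eps\le\sfd(\cdot,\Omega_i)\le r_i-\eps\}$. Along a curve $\gamma\in\Gamma_{x,y}$ parametrized by arc length, the function $\sfd(\cdot,\Omega_i)$ is $1$-Lipschitz and takes every value in $[0,r_i]$. Hence $\ell(\gamma\cap F_i)\ge r_i-2\eps$. The sets $F_i$ are closed and disjoint, and we take their union.
\end{proof}

\subsection{Doubling measures and maximal functions}
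The space is doubling if $0<\mm(2B)\le C_D\mm(B)<\infty$ for all balls. Being complete, it is then proper. It satisfies the $q$-Poincar\'e inequality with constant $C$ and dilation $\lambda$ if
\[
\fint_B|u-u_B|\,\d\mm\le Cr\Big(\fint_{\lambda B}(\lip u)^q\,\d\mm\Big)^{1/q}
\]
for all Lipschitz $u$ and all balls $B$ of radius $r$.

For $h\ge0$ let $\cM h(z)$ be the supremum of $\fint_Bh\,\d\mm$ over all open balls containing $z$. This function is lower semicontinuous, and $h\le\cM h$ everywhere if $h$ is lower semicontinuous. In a doubling space the weak type estimate holds (see \cite[Chapter 3]{HKST}), and integrating it gives Kolmogorov's inequality:
\begin{equation}\label{eq:weak}
\mm(\{\cM h\ge t\})\lesssim\frac{\|h\|_{L^1}}t,\qquad
\fint_B(\cM h)^{1/q}\,\d\mm\lesssim\frac q{q-1}\Big(\frac{\|h\|_{L^1}}{\mm(B)}\Big)^{1/q}\quad(q>1).
\end{equation}
With $d=\sfd(x,y)$, a decomposition into dyadic annuli around each pole gives
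\begin{equation}\label{eq:riesz}
\int g\,\d\mm^L_{x,y}\le2C_D(2L+1)\,d\,\big(M_{(2L+2)d}\,g(x)+M_{(2L+2)d}\,g(y)\big).
\end{equation}
In particular $\mm^L_{x,y}(\X)\lesssim d$. We also use the Vitali--Carath\'eodory theorem \cite[Section 4.2]{HKST}: a nonnegative integrable function has lower semicontinuous majorants whose integrals are arbitrarily close to its own.

\subsection{Set-pencils}

\begin{lemma}\label{lem:pencil}
Let $(\X,\sfd,\mm)$ be doubling and let $1\le p<q$. If there is a $(C,L)$ $p$-set-pencil between $x$ and $y$, then for every $u$ and every upper gradient $g$ of $u$
\[
|u(x)-u(y)|\lesssim\frac q{q-p}\,\sfd(x,y)^{1-1/q}\Big(\int g^q\,\d\mm^L_{x,y}\Big)^{1/q}.
\]
If $p>1$ and every couple of points admits such a pencil, then the $q$-Poincar\'e inequality holds with constant $\lesssim q/(q-p)$ and dilation $4L+5$. The implicit constants do not depend on $q$.
\end{lemma}

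\begin{proof}
Let $d=\sfd(x,y)$. By homogeneity it is enough to bound $|u(x)-u(y)|$ when $\int g^q\,\d\mm^L_{x,y}\le d$. Then $\mm^L_{x,y}(\{g>t\})\lesssim d\min\{1,t^{-q}\}$, and therefore
\[
|u(x)-u(y)|\le\int_0^\infty\!\!\int\ell(\gamma\cap\{g>t\})\,\d\alpha(\gamma)\,\d t\lesssim d\int_0^\infty\min\{1,t^{-q/p}\}\,\d t=\frac{q\,d}{q-p}.
\]
For the second claim let $B$ have radius $r$ and put $h=(\lip u)^q\chi_{(4L+5)B}$. By the first claim and \eqref{eq:riesz}, we have $|u(x)-u(y)|\lesssim\frac q{q-p}r(\cM h(x)+\cM h(y))^{1/q}$ for $x,y\in B$. We average in $x,y$ and use \eqref{eq:weak}.
\end{proof}

\section{Relation between functions, collars and Minkowski content}\label{sec:collars}

In this section $\mu$ is a finite Borel measure on a complete and separable metric space $(\X,\sfd)$.

\subsection{A position function defined by chains}
Without connectivity assumptions the position function of \cite{CC2} need not be continuous. We replace curves by chains, following \cite{EB3,EBP1,EBP2}; the penalization used for non-proper spaces also comes from \cite{EB3,EBP2}. We include the proof because we need the precise form of the conclusion, in particular the bound $\rho\le1$.

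\begin{lemma}\label{lem:approx}
Let $g\colon\X\to[0,\infty]$ be Borel and $\mu$-integrable, let $0<w<W_{x,y}(g)$ and let $\eps>0$. There are $\delta>0$, a Lipschitz function $u\colon\X\to[0,w]$ and a bounded $\delta$-slope $\rho$ of $u$ such that
\[
u(x)=0,\qquad u(y)=w,\qquad\int\rho\,\d\mu\le\int g\,\d\mu+\eps .
\]
If $\X$ is proper and $g\le1$, then we can take $\rho\le1$.
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ and a lower semicontinuous $G\ge\max\{g,\eta\}$ with $\int G\,\d\mu\le\int g\,\d\mu+\eps/2$. If $g\le1$, we can assume $G\le1$. The functions
\[
G_j(z):=\min\Big\{j,\ \inf_{z'\in\X}\big(G(z')+j\,\sfd(z,z')\big)\Big\},\qquad j\ge1,
\]
are $j$-Lipschitz, are at least $\eta$, and increase to $G$. If $\X$ is proper, put $f_j:=G_j$. Otherwise choose compact sets $K_i\ni x$ with $\sum_{i\ge1}i^2\mu(\X\setminus K_i)\le\eps/2$, and put
\[
f_j:=G_j+\sum_{i=1}^ji^2\min\{1,i\,\sfd(\cdot,K_i)\}.
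\]
In both cases $f_j$ is bounded and $\int f_j\,\d\mu\le\int g\,\d\mu+\eps$. A \emph{$j$-chain} is a finite sequence $z_0,\dots,z_N$ with $0<\sfd(z_k,z_{k+1})\le1/j$ for all $k$. Its length is $\sum_k\sfd(z_k,z_{k+1})$ and its \emph{cost} is $\sum_k\min\{f_j(z_k),f_j(z_{k+1})\}\,\sfd(z_k,z_{k+1})$.

\smallskip
\noindent\textbf{Claim:} for some $j$, every $j$-chain from $x$ to $y$ has cost at least $w$.

Suppose instead that for every $j$ there is a $j$-chain ${\sf c}_j$ from $x$ to $y$ of cost less than $w$. Its length $\ell_j$ is at most $w/\eta$. We first check that all these chains lie in one compact set. This is clear if $\X$ is proper. Otherwise let $w<i\le j$, and suppose that ${\sf c}_j$ reaches a point at distance more than $3/i$ from $K_i$. Consider the part of ${\sf c}_j$ which ends at that point and begins just after the last previous visit to $B_{1/i}(K_i)$. It starts in $B_{2/i}(K_i)$, so its length is at least $1/i$, and $f_j\ge i^2$ along it. Its cost is then at least $i>w$, which is impossible. Thus, for every $i>w$, all but finitely many points of $\bigcup_j{\sf c}_j$ lie in $\overline B_{3/i}(K_i)$. Hence this union is totally bounded, and its closure is compact.

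Parametrize ${\sf c}_j=(z_k)_k$ by the step function $\gamma_j\colon[0,1]\to\X$ which stays at $z_k$ for a time $\sfd(z_k,z_{k+1})/\ell_j$, with $\gamma_j(0)=x$ and $\gamma_j(1)=y$. Then $\sfd(\gamma_j(s),\gamma_j(t))\le\ell_j|s-t|+1/j$. By the diagonal argument of Arzel\`a--Ascoli, along a subsequence $\ell_j\to\ell$ and $\gamma_j$ converges uniformly to an $\ell$-Lipschitz curve $\gamma\in\Gamma_{x,y}$. For $i\le j$ we have $f_j\ge G_i$, and $G_i$ is $i$-Lipschitz, so
\[
w>\ell_j\int_0^1G_i(\gamma_j(t))\,\d t-\frac{i\,\ell_j}j .
\]
Letting $j\to\infty$ we get $w\ge\ell\int_0^1G_i(\gamma(t))\,\d t\ge\int_\gamma G_i\,\d s$. Letting $i\to\infty$ we get $w\ge\int_\gamma G\,\d s\ge W_{x,y}(g)$. This contradiction proves the claim.

\smallskip
Fix $j$ as in the claim. Let $u(z)$ be the minimum of $w$ and of the infimal cost of a $j$-chain from $x$ to $z$. Then $u(x)=0$ and $u(y)=w$. Appending one point to a chain shows that $\rho:=f_j$ is a $(1/j)$-slope of $u$. Since $u$ and $\rho$ are bounded, $u$ is Lipschitz.
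\end{proof}

\subsection{Slicing a function into collars}

\begin{lemma}\label{lem:slice}
Let $u\colon\X\to\R$ have a $\delta$-slope $\rho\le1$. Let $s<t$, and let $N\ge2$ be an integer such that $h:=(t-s)/N<\delta$. Then there are closed sets $\Omega_0,\dots,\Omega_{N-2}$ such that the sets $\Col_h(\Omega_i)$ are pairwise disjoint, are collars between $x$ and $y$ whenever $u(x)\le s$ and $u(y)\ge t$, and satisfy
\[
\sum_{i=0}^{N-2}\mu(\Col_h(\Omega_i))\le\int_{\{s<u<t\}}\rho\,\d\mu .
\]
Their total thickness is $(1-1/N)(t-s)$.
\end{lemma}

\begin{proof}
Note that $u$ is continuous. For $\sigma\in(s,t-h)$ let $S_\sigma:=\{z:\sigma<u(z)\le\sigma+h\rho(z)\}$. Since $\rho$ is a $\delta$-slope and $\rho\le1$,
\begin{equation}\label{eq:incl}
\Col_h(\{u\le\sigma\})\subseteq S_\sigma\subseteq\{\sigma<u\le\sigma+h\}\subseteq\{s<u<t\}.
\end{equation}
For a fixed $z$, the values $\sigma$ with $z\in S_\sigma$ lie in an interval of length $h\rho(z)$. By Fubini's theorem,
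\[
\int_s^{s+h}\sum_{i=0}^{N-2}\mu(S_{\tau+ih})\,\d\tau=\int_s^{t-h}\mu(S_\sigma)\,\d\sigma\le h\int_{\{s<u<t\}}\rho\,\d\mu .
\]
Choose $\tau\in(s,s+h)$ for which the sum does not exceed its average, and set $\Omega_i:=\{u\le\tau+ih\}$. The estimate and the disjointness follow from \eqref{eq:incl}. If $u(x)\le s$ and $u(y)\ge t$, then $\Omega_i\in\Sep(x,y)$. Moreover $y\notin\Col_h(\Omega_i)$ by \eqref{eq:incl}, so $\sfd(y,\Omega_i)\ge h$.
\end{proof}

\subsection{The proofs of Theorems \ref{thm:infima} and \ref{thm:pair}}

\begin{proof}[Proof of Theorem \ref{thm:infima}]
Call the four quantities $I_1,I_2,I_3,I_4$, in the order of the statement. Let $\Omega\in\Sep(x,y)$ and let $r$ be small. Lemma \ref{lem:collarwidth} gives $I_2\le\mu(\Col_r(\Omega))/r$, and so $I_2\le I_1$. Clearly $I_3\le I_2$. If $A$ has positive and finite width, then $\chi_A/\width_{x,y}(A)$ is admissible, while $I_4=0$ if $\Gamma_{x,y}=\emptyset$. Hence $I_4\le I_3$.

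It remains to show that $I_1\le I_4$. Let $g$ be admissible and integrable, let $w\in(0,1)$ and $\eps>0$, and take $u,\rho,\delta$ from Lemma \ref{lem:approx}. For $\sigma\in(0,w)$ the set $\Omega_\sigma:=\{u\le\sigma\}$ belongs to $\Sep(x,y)$. For $r<\delta$ we have $\overline B_r(\Omega_\sigma)\setminus\Omega_\sigma\subseteq\{\sigma<u\le\sigma+r\rho\}$. Therefore
\[
\mu^+(\Omega_\sigma)\le\liminf_{k\to\infty}F_k(\sigma),\qquad\text{where } F_k(\sigma):=k\,\mu(\{\sigma<u\le\sigma+\rho/k\}).
\]
Fubini's theorem gives $\int_0^wF_k\,\d\sigma\le\int\rho\,\d\mu$, and Fatou's lemma gives $wI_1\le\int g\,\d\mu+\eps$. We let $w\to1$ and $\eps\to0$, and take the infimum over $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
The space is proper and $\mu$ is finite. The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv)$\Rightarrow$(v) follow from the definitions, and (v)$\Rightarrow$(vi) follows from Lemma \ref{lem:collarwidth}.

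We show that each of (i) and (vi) implies (iii). Let $g\colon\X\to[0,1]$ be Borel, let $0<w<W_{x,y}(g)$ and $\eps>0$, and take $u$ and $\rho\le1$ from Lemma \ref{lem:approx}. It is enough to prove that
\begin{equation}\label{eq:goal}
w^p\le Cd^{p-1}\int\rho\,\d\mu .
\end{equation}
Under (i) this holds because $\lip u\le\rho\le1$. Under (vi), Lemma \ref{lem:slice} with $s=0$ and $t=w$ gives $(1-1/N)^pw^p\le Cd^{p-1}\int\rho\,\d\mu$ for all large $N$, and \eqref{eq:goal} follows.

Now let $p=1$. Condition (iv) says that the infimum of the separating ratio is at least $1/C$. By Theorem \ref{thm:infima} it is equivalent both to (vii) and to $\Mod_1(\Gamma_{x,y},\mu)\ge1/C$. The latter gives (iii) for all Borel $g\ge0$, and hence (i) and (ii) without the upper bounds.
\end{proof}

\begin{remark}\label{rem:hyp}
In the following two examples $\Gamma_{x,y}=\emptyset$, so all separating ratios vanish, while every separating set has Minkowski content at least $1$. The first is the non-complete space $[0,1]\setminus\{1/2\}$ with the Lebesgue measure, $x=0$ and $y=1$. The second is the closed set $\{(t,\pm1/t):t\ge1\}\subseteq\R^2$ with the infinite measure $\mathcal H^1$, $x=(1,1)$ and $y=(1,-1)$. There a separating set either cuts one of the two branches, or is the upper branch, which has infinite content.
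\end{remark}

Since Theorem \ref{thm:infima} allows arbitrary weights, it also expresses the $p$-modulus through Minkowski contents. This is a form of the duality between curves and separating sets, compare \cite{LR,EBP1}.

\begin{corollary}
In the setting of Theorem \ref{thm:infima}, let $1<p<\infty$ and $p'=p/(p-1)$. Then
\[
\Mod_p(\Gamma_{x,y},\mu)^{1/p}=\max_{h\ge0,\ \|h\|_{L^{p'}(\mu)}\le1}\ \inf_{\Omega\in\Sep(x,y)}(h\mu)^+(\Omega).
\]
\end{corollary}

\begin{proof}
Call $m$ the left-hand side, which is finite. By Theorem \ref{thm:infima} the infimum equals $\Mod_1(\Gamma_{x,y},h\mu)$, and this is at most $m$ by H\"older's inequality. Suppose $m>0$. The admissible functions in $L^p(\mu)$ form a convex set which misses the open ball of radius $m$. By the Hahn--Banach theorem there is $h\in L^{p'}(\mu)$ of norm one with $\int gh\,\d\mu\ge m$ for all of them, and we may replace $h$ by $|h|$. Taking $g=\chi_A/\width_{x,y}(A)$, we see that all separating ratios for $h\mu$ are at least $m$. We conclude by Theorem \ref{thm:infima}.
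\end{proof}

\section{The proof of Theorem \ref{thm:global}}\label{sec:global}

The implication (a)$\Rightarrow$(b) follows from \eqref{eq:riesz}. For the next one we use the fact that the collars of Lemma \ref{lem:slice} work for many couples of points at once.

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(c)}]
Taking $A=\X$ in (b), we see that any two points $x,y$ are joined by a curve of length at most $3C\sfd(x,y)$. Hence $u$ is $3C$-Lipschitz, and after dividing by $3C$ we may assume that it is $1$-Lipschitz. We also assume that $0$ is a median of $u$ on $B$. Put $\lambda:=1+2L$ and
\[
\rho_\delta(a):=\sup_{0<\sfd(a,b)<\delta}\frac{|u(a)-u(b)|}{\sfd(a,b)},
\]
with $\sup\emptyset=0$. This is a lower semicontinuous $\delta$-slope of $u$. It is at most $1$ and decreases to $\lip u$ as $\delta\to0$.

Fix $0<s<t$. Let $A$ be the union of the collars given by Lemma \ref{lem:slice} for $\rho_\delta$ and $\mu=\chi_{\lambda B}\mm$, and put $f:=\chi_{A\cap\lambda B}$. If $x\in B\cap\{u\le s\}$ and $y\in B\cap\{u\ge t\}$, then Lemma \ref{lem:collarwidth} and (b) give
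\[
\frac{t-s}2\le\width_{x,y}(A)\le2Cr\big(\cM f(x)+\cM f(y)\big)^{1/p}.
\]
So at least one of the sets $B\cap\{u\le s\}$ and $B\cap\{u\ge t\}$ is contained in $\{\cM f\ge\frac12(\frac{t-s}{4Cr})^p\}$. The second set has the smaller measure, since $0$ is a median. We use \eqref{eq:weak} and the bound on $\mu(A)$ from Lemma \ref{lem:slice}, and then let $\delta\to0$. This gives
\[
(t-s)^p\,\mm(B\cap\{u\ge t\})\lesssim r^p\int_{\lambda B\cap\{s<u<t\}}\lip u\,\d\mm .
\]
As in Maz'ya's truncation method, we choose $s=2^k$ and $t=2^{k+1}$ and sum over $k\in\Z$. Doing the same for $-u$, we find $\int_B|u|^p\,\d\mm\lesssim r^p\int_{\lambda B}\lip u\,\d\mm$. This implies (c) by H\"older's inequality and doubling.
\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)}]
Fix $x,y$ and let $d=\sfd(x,y)$. If $u$ is Lipschitz and $\lip u\le1$, then by (c) the mean oscillation of $u$ on each ball is at most $C$ times the radius. Telescoping over concentric balls gives $|u(x)-u(y)|\lesssim d$. By Lemma \ref{lem:approx} with $g\equiv1$, it follows that $W_{x,y}(1)\lesssim d$. Thus there is a curve $\gamma\colon[0,1]\to\X$ in $\Gamma^\Lambda_{x,y}$, with $\Lambda\ge1$ depending only on the data. Passing to a subcurve, we assume that $\gamma((0,1))$ avoids $x$ and $y$.

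Let $D:=\sfd(\cdot,\{x,y\})$. For $k\ge0$ cover the set $\{2^{-k-1}\Lambda d<D\le2^{-k}\Lambda d\}$ by balls of radius $2^{-k}\Lambda d/(40\lambda)$ with centers in this set. By doubling, a number of balls independent of $k$ suffices. Let $\{B_i\}$ be the collection of all these balls, with radii $r_i$. Then $\sum_ir_i\lesssim d$. If $B_i\cap B_j\ne\emptyset$, then $r_j\le2r_i$ and $B_j\subseteq5B_i$. If $B_i$ belongs to the $k$-th family, then on $5\lambda B_i$ both $D$ and the distance from the pole nearest to the center lie between $\frac382^{-k}\Lambda d$ and $\frac982^{-k}\Lambda d$. Hence the balls $5\lambda B_i$ have bounded overlap and lie in $B^\Lambda_{x,y}$, and by doubling
\begin{equation}\label{eq:whitney}
\sum_i\frac{r_i}{\mm(5\lambda B_i)}\chi_{5\lambda B_i}\lesssim\chi_{B^\Lambda_{x,y}}R_{x,y}.
\end{equation}

Let $u$ be Lipschitz with $\lip u\le1$. For small $\eps>0$ the connected set $\gamma([\eps,1-\eps])$ is covered by the balls $B_i$. So $\gamma(\eps)$ and $\gamma(1-\eps)$ are joined by a finite sequence of distinct balls in which consecutive ones intersect. As $\eps\to0$, the averages of $u$ on the first and on the last ball tend to $u(x)$ and $u(y)$. By (c), H\"older's inequality and \eqref{eq:whitney},
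\begin{align*}
|u(x)-u(y)|&\lesssim\sum_i\fint_{5B_i}|u-u_{5B_i}|\,\d\mm\lesssim\sum_ir_i\Big(\fint_{5\lambda B_i}\lip u\,\d\mm\Big)^{1/p}\\
&\le\Big(\sum_ir_i\Big)^{1-1/p}\Big(\sum_ir_i\fint_{5\lambda B_i}\lip u\,\d\mm\Big)^{1/p}\lesssim d^{1-1/p}\Big(\int\lip u\,\d\mm^\Lambda_{x,y}\Big)^{1/p}.
\end{align*}
This is condition (i) of Theorem \ref{thm:pair}, and (a) follows.
\end{proof}

\section{The Orlicz--Poincar\'e inequality}\label{sec:orlicz}

In this section $p>1$, and $(\X,\sfd,\mm)$ is doubling and $(C_0,L)$ $p$-set-connected at all couples of points. We put $L_0:=2L+2$. The assumption gives no control on the length of the curves. Theorem \ref{thm:pair} supplies a weak control, which turns out to be enough.

\begin{lemma}\label{lem:step}
There is $T\ge2$, depending only on $p,C_D,C_0,L$, with the following property. Let $h\ge0$ be integrable, let $\sigma>0$ and $0<\theta\le T^{-p}$, and put $E:=\{\cM h>\sigma/\theta\}$. If $a\ne b$ satisfy $\cM h(a)\le\sigma$ and $\cM h(b)\le\sigma$, and $d=\sfd(a,b)$, then some $\gamma\in\Gamma_{a,b}$ is contained in $B_{L_0d}(a)$ and satisfies
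\[
\ell(\gamma)\le T\theta^{-1}d,\qquad\ell(\gamma\cap E)\le\tfrac12T\theta^{1/p}d\le\tfrac12d .
\]
\end{lemma}

\begin{proof}
We will take $T\ge C_D$, so that $\theta\le1/C_D$. Let $B$ be a ball centered at $a$. Each point of $E\cap B$ lies in a ball $B'$ on which the average of $h$ exceeds $\sigma/\theta$. The radius of $B'$ is smaller than that of $B$, since otherwise $a\in2B'$ and the average would be at most $C_D\sigma$. So $B'\subseteq3B$, and \eqref{eq:weak} applied to $h\chi_{3B}$ gives
\[
\mm(E\cap B)\lesssim\frac\theta\sigma\int_{3B}h\,\d\mm\le\theta\,\mm(3B)\lesssim\theta\,\mm(B).
\]
The same holds for balls centered at $b$. By \eqref{eq:riesz} we get $\mm^L_{a,b}(E)\lesssim\theta d$.

Let $g$ be equal to $1$ on $E\cup(\X\setminus B^L_{a,b})$ and to $\theta$ elsewhere. Then $\int g\,\d\mm^L_{a,b}\lesssim\theta d$. By Theorem \ref{thm:pair}(iii) there is $\gamma\in\Gamma_{a,b}$ with $\int_\gamma g\,\d s\le C_1\theta^{1/p}d$, where $C_1$ depends only on $p,C_D,C_0,L$. Take $T:=\max\{2,C_D,2C_1\}$. The two estimates follow from $g\ge\theta$ and $g\ge\chi_E$. Moreover $\gamma$ has length at most $d/2$ outside $B^L_{a,b}$, and $B^L_{a,b}\subseteq B_{(2L+1)d}(a)$. Hence $\gamma$ stays in $B_{L_0d}(a)$.
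\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(1)}]
Let $T$ be as in Lemma \ref{lem:step}, and set
\[
\zeta:=2p+4,\qquad\kappa:=p\,\zeta\sqrt{2\log T},\qquad\lambda:=1+4L_0 .
\]
Fix a ball $B=B_r(o)$ and a Lipschitz function $u$. Choose a lower semicontinuous $h$ with
\begin{equation}\label{eq:h}
h\ge\Phi_\kappa(\lip u)\chi_{\lambda B},\qquad\int h\,\d\mm\le\mm(B)+\int_{\lambda B}\Phi_\kappa(\lip u)\,\d\mm .
\end{equation}
Fix $\sigma\ge1$. For $k\ge0$ put $\sigma_k:=\sigma T^{pk^2}$ and $t_k:=\Phi_\kappa^{-1}(\sigma_k)$. Let $P_k$ be the set of couples $(a,b)$ of distinct points such that
\[
\cM h(a)\le\sigma_k,\qquad\cM h(b)\le\sigma_k,\qquad\sfd(o,a)+2L_0\,\sfd(a,b)<\lambda r .
\]
Let $S_k$ be the supremum of $|u(a)-u(b)|/\sfd(a,b)$ over $P_k$, with $S_k=0$ if $P_k$ is empty. All the $S_k$ are bounded by the Lipschitz constant of $u$.

\smallskip
\noindent\textbf{Claim 1:} $S_k\le T^{1+p(2k+1)}\,t_{k+1}+T^{-2k}S_{k+1}$.

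Let $(a,b)\in P_k$ and $d=\sfd(a,b)$. Apply Lemma \ref{lem:step} with $\sigma_k$ in place of $\sigma$ and with $\theta=T^{-p(2k+1)}$, so that $E=\{\cM h>\sigma_{k+1}\}$. Parametrize the resulting curve $\gamma$ by arc length. It lies in $\lambda B$. The set $\gamma^{-1}(E)$ is open and contains neither endpoint. So it is a disjoint union of open intervals, of total length at most $\frac12T^{-2k}d$. Let $a',b'$ be the images of the endpoints of one of these intervals. They do not belong to $E$, and $\sfd(a',b')\le d/2$. Therefore
\[
\sfd(o,a')+2L_0\,\sfd(a',b')\le\sfd(o,a)+L_0d+L_0d<\lambda r .
\]
Thus either $a'=b'$ or $(a',b')\in P_{k+1}$, and in both cases $|u(a')-u(b')|\le S_{k+1}\sfd(a',b')$. On $\lambda B\setminus E$ we have $\Phi_\kappa(\lip u)\le h\le\cM h\le\sigma_{k+1}$, that is, $\lip u\le t_{k+1}$. We integrate $(u\circ\gamma)'$ separately over each interval and over the complement of their union, and obtain
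\[
|u(a)-u(b)|\le t_{k+1}\,\ell(\gamma)+S_{k+1}\,\ell(\gamma\cap E).
\]
The claim follows from the two estimates of Lemma \ref{lem:step}.

\smallskip
\noindent\textbf{Claim 2:} $t_k\le T^{2\zeta^2}\sigma^{1/p}\,T^{k^2-\zeta k}$.

If $k<2\zeta$, this follows from $\Phi_\kappa(t)\ge t^p$. If $k\ge2\zeta$, the number $t:=\sigma^{1/p}T^{k^2-\zeta k}$ is at least $T^{k^2/2}$. By the choice of $\kappa$,
\[
\Phi_\kappa(t)\ge\sigma T^{pk^2-p\zeta k}\exp\Big(\kappa k\sqrt{\tfrac12\log T}\,\Big)=\sigma_k ,
\]
and so $t_k\le t$.

\smallskip
We now iterate Claim 1. We have $\prod_{i<k}T^{-2i}=T^{k-k^2}$, and $T^{k-k^2}S_k\to0$ because the $S_k$ are bounded. Moreover
\[
k-k^2+1+p(2k+1)+(k+1)^2-\zeta(k+1)\le(3+2p-\zeta)(k+1)=-(k+1).
\]
Together with Claim 2, this gives
\[
S_0\le\sum_{k\ge0}T^{k-k^2}\,T^{1+p(2k+1)}\,t_{k+1}\le T^{2\zeta^2}\sigma^{1/p}\sum_{k\ge0}T^{-(k+1)}\le T^{2\zeta^2}\sigma^{1/p}.
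\]
Let $a,b\in B$ be distinct points at which $\cM h$ is finite, and choose $\sigma=1+\cM h(a)+\cM h(b)$. Then $(a,b)\in P_0$ by the choice of $\lambda$. Hence
\[
|u(a)-u(b)|\le2r\,T^{2\zeta^2}\big(1+\cM h(a)+\cM h(b)\big)^{1/p}.
\]
We average over $a,b\in B$ and use \eqref{eq:weak}, \eqref{eq:h} and doubling. The result is \eqref{eq:orlicz}.

Finally, let $q>p$. Since $\kappa\sqrt l\le(q-p)l+\frac{\kappa^2}{4(q-p)}$ for $l\ge0$, we have
\[
\Phi_\kappa(t)\le1+\exp\Big(\frac{\kappa^2}{4(q-p)}\Big)t^q .
\]
So, if $\fint_{\lambda B}(\lip u)^q\,\d\mm\le1$, the right-hand side of \eqref{eq:orlicz} is at most $3Cr\exp\big(\frac{\kappa^2}{4p(q-p)}\big)$. By homogeneity this is the stated $q$-Poincar\'e inequality. Note that this last step applies to \eqref{eq:orlicz} with any values of $\kappa,C,\lambda$.
\end{proof}

\section{Sharpness on glued Euclidean spaces}\label{sec:examples}

\subsection{Gluing along a closed set}
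Let $n\ge2$ and let $K\subseteq\R^n$ be closed and nonempty. We denote by $\X_K$ the space obtained from the two \emph{sheets} $\R^n\times\{+\}$ and $\R^n\times\{-\}$ by identifying $(z,+)$ with $(z,-)$ for $z\in K$. The distance is Euclidean on each sheet, and
\[
\sfd((a,+),(b,-)):=\min_{z\in K}\big(|a-z|+|z-b|\big).
\]
The measure $\mm$ is the sum of the Lebesgue measures of the two sheets. The space $\X_K$ is proper and geodesic. If $\omega_n$ is the volume of the unit ball, every ball of radius $r$ has measure between $\omega_nr^n$ and $2\omega_nr^n$, so $\X_K$ is Ahlfors $n$-regular.

For a Borel set $E\subseteq\R^n$, a probability measure $\nu$ on $\R^n$ and $\delta\ge0$, we put
\[
I_E(z):=\int_E|z-w|^{1-n}\,\d w,\qquad J_\delta(\nu):=\sup_{w\in\R^n}\int_{\{|z-w|>\delta\}}|z-w|^{1-n}\,\d\nu(z).
\]
Fubini's theorem gives
\begin{equation}\label{eq:J}
\int I_E\,\d\nu\le n\omega_n\delta+|E|\,J_\delta(\nu),\qquad J_\delta(\nu)\le(n-1)\sup_w\int_\delta^\infty\frac{\nu(B_s(w))}{s^n}\,\d s .
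\end{equation}

\begin{proposition}\label{prop:glue}
Let $p>1$ and $D\ge1$. Let $x,y\in\X_K$ and $d=\sfd(x,y)$. Suppose that either $x,y$ lie on a common sheet, or $x=(a,+)$, $y=(b,-)$ and the following holds:
\begin{equation}\label{eq:thick}
\begin{gathered}
\text{for every $t\in(0,1]$ there is a probability measure $\nu$ on $K\cap\overline B_{Dd}(a)$}\\
\text{such that }J_{td}(\nu)\le D\,d^{1-n}\,t^{1-p}.
\end{gathered}
\end{equation}
Then $\X_K$ is $(C,L,\Lambda)$ $p$-set-connected at $x,y$, with finite constants depending only on $n,p,D$.
\end{proposition}

\begin{proof}
We use the classical Euclidean pencil. Given distinct $a,z\in\R^n$, consider the $(n-1)$-disc of radius $|a-z|/2$ which is centered at $(a+z)/2$ and orthogonal to $z-a$. For $\xi$ in this disc, the path $[a,\xi]\cup[\xi,z]$ has length at most $2|a-z|$ and lies in the closed ball with diameter $[a,z]$. In polar coordinates around $a$ and around $z$, one sees that the average over $\xi$ of its length inside a Borel set $E$ is $\lesssim I_E(a)+I_E(z)$. So at least one of these paths satisfies the same bound.

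Put $L:=D+2$. Let $A\subseteq\X_K$ be Borel and let $\tau:=\mm^L_{x,y}(A)/d$. By \eqref{eq:riesz} we have $\tau\lesssim1$, and hence $\tau\lesssim\tau^{1/p}$. We need a curve of length $\lesssim d$ whose length inside $A$ is $\lesssim d\tau^{1/p}$. If $x,y$ lie on a common sheet, the Euclidean pencil gives the bound $d\tau$, which is enough.

In the other case let $A_\pm:=\{w\in\overline B_{Ld}(a):(w,\pm)\in A\}$ and $E:=A_+\cup A_-$. The points of $E$ are within distance $(L+1)d$ from both $a$ and $b$. By the definition of $\mm^L_{x,y}$,
\[
d^{1-n}|E|\lesssim I_{A_+}(a)+I_{A_-}(b)\lesssim d\tau .
\]
If $\tau=0$, then $I_E\equiv0$. Otherwise take $\nu$ from \eqref{eq:thick} with $t=\min\{1,\tau^{1/p}\}$. By \eqref{eq:J},
\[
\int I_E\,\d\nu\lesssim d\,(t+\tau t^{1-p})\lesssim d\tau^{1/p}.
\]
In both cases some $z\in K\cap\overline B_{Dd}(a)$ satisfies $I_E(z)\lesssim d\tau^{1/p}$. We join $a$ to $z$ in the sheet $+$, and $z$ to $b$ in the sheet $-$, by paths of the Euclidean pencils chosen for $A_+$ and $A_-$ respectively. A path is omitted if its endpoints coincide. Both paths lie over $\overline B_{Ld}(a)$. Their concatenation has length at most $(4D+2)d$, and its length inside $A$ is
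\[
\lesssim I_{A_+}(a)+I_E(z)+I_{A_-}(b)\lesssim d\tau^{1/p}.\qedhere
\]
\end{proof}

We now describe the test functions for the negative statements. Cubes are closed and parallel to the axes, and $l(Q)$ is the side of $Q$. For a finite family $\cF$ of cubes let
\[
\varphi_\cF(z):=\min\Big\{1,\ \min_{Q\in\cF}\frac{\operatorname{dist}(z,Q)}{l(Q)}\Big\}.
\]
This Lipschitz function vanishes on $\bigcup_\cF Q$ and equals $1$ outside $\bigcup_\cF3Q$. Almost everywhere its gradient is bounded by $\max_\cF l(Q)^{-1}\chi_{3Q}$, so
\begin{equation}\label{eq:test}
\int_{\R^n}|\nabla\varphi_\cF|^q\,\d z\le3^n\sum_{Q\in\cF}l(Q)^{n-q}.
\end{equation}
If $\varphi\colon\R^n\to\R$ is Lipschitz and vanishes on $K$, its \emph{lift} is the function $u$ on $\X_K$ which equals $\varphi$ on the sheet $+$ and $0$ on the sheet $-$. It is Lipschitz, and $\lip u(z,\pm)\le|\nabla\varphi(z)|$ at every point $z$ where $\varphi$ is differentiable.

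\subsection{The proof of Theorem \ref{thm:main}(2)}
Fix $1<p<n$ and $\beta>0$, and set $H:=9n\beta/(n-p)$. For $0<\eps\le(n-p)/2$ define
\[
\varrho_\eps:=2^{-n/(n-p-\eps)},\qquad\eta_\eps:=e^{-H/\eps}.
\]
Then $2^{-2n/(n-p)}\le\varrho_\eps<1/2$. The unit cube $[0,1]^n$ is the \emph{construction cube} of generation $0$. Each construction cube $Q$ of generation $j$ produces $2^n$ construction cubes of generation $j+1$, namely the subcubes of side $\varrho_\eps l(Q)$ placed at its corners. Let ${\sf C}_\eps$ be the limiting Cantor set. It contains the vertices of all construction cubes.

For a construction cube $Q$, let $Q^*\subseteq Q$ be the cube of side $\eta_\eps l(Q)$ which shares with $Q$ the vertex with the smallest coordinates. We set
\[
K_\eps:={\sf C}_\eps\cup\bigcup_QQ^*,\qquad K:=\bigcup_{v\in\Z^n}(v+K_{\eps_v}),\qquad\text{where }\eps_v:=\frac{n-p}{2+|v|}.
\]
The cubes $Q^*$ accumulate only at ${\sf C}_\eps$. So $K_\eps$ is compact and $K$ is closed. The translates by $v$ of the construction cubes for $\eps_v$ are also called construction cubes. We show that $\X_K$ has the required properties.

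\begin{proposition}
The space $\X_K$ is $(C,L,\Lambda)$ $p$-set-connected at all couples of points, with finite constants depending only on $n,p,\beta$.
\end{proposition}

\begin{proof}
Call a cube $Q$ of side $l$ \emph{good} if for every $t\in(0,1]$ there is a probability measure $\nu$ on $K\cap Q$ with
\[
J_{tl}(\nu)\lesssim l^{1-n}t^{1-p},
\]
where the constant depends only on $n,p,\beta$. A cube contained in $K$ is good, because its normalized Lebesgue measure satisfies $J_0(\nu)\lesssim l^{1-n}$.

\smallskip
\noindent\textbf{Claim 1:} every construction cube $Q$ is good.

Let $\eps$ be the parameter of $Q$. If $t^{p-1}\le\eta_\eps^{n-1}$, let $\nu$ be the normalized Lebesgue measure of $Q^*$. Then $J_0(\nu)\lesssim(\eta_\eps l)^{1-n}\le l^{1-n}t^{1-p}$.

Otherwise
\[
t^{-\eps}\le\eta_\eps^{-\eps(n-1)/(p-1)}=e^{H(n-1)/(p-1)},
\]
and this bound does not depend on $\eps$. Let $\nu$ be the measure on the part of the Cantor set inside $Q$ which gives mass $2^{-nj}$ to each descendant of $Q$ of side $\varrho_\eps^jl$. If $\varrho_\eps^{j+1}l<s\le\varrho_\eps^jl$, a ball of radius $s$ meets at most $4^n$ of these descendants. Since $2^{-n}=\varrho_\eps^{n-p-\eps}$, we get $\nu(B_s(w))\le8^n(s/l)^{n-p-\eps}$, and this is trivially true also for $s>l$. By \eqref{eq:J},
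\[
J_{tl}(\nu)\le\frac{8^n(n-1)}{p-1}\,l^{1-n}\,t^{1-p-\eps}\lesssim l^{1-n}t^{1-p}.
\]

\smallskip
\noindent\textbf{Claim 2:} every cube with vertices in $\Z^n$ is good.

Such a cube, of side $N$, is the union of $N^n$ construction cubes of side $1$. Let $\nu$ be the average of the measures given by Claim 1 for these cubes and the same $t$. Fix $w\in\R^n$. The unit cubes at distance less than $1$ from $w$ are bounded in number, and each contributes $\lesssim N^{-n}t^{1-p}$ to the integral defining $J_t(\nu)$. The others contribute $\lesssim N^{-n}\sum\operatorname{dist}(w,Q')^{1-n}\lesssim N^{1-n}$ in total, the sum being over these cubes $Q'$. Hence $J_{tN}(\nu)\le J_t(\nu)\lesssim N^{1-n}t^{1-p}$.

\smallskip
\noindent\textbf{Claim 3:} for every $z\in K$ and $d>0$, the ball $\overline B_{2\sqrt nd}(z)$ contains a good cube whose side $l$ satisfies $d\lesssim l\le d$.

If $d\ge1$, take a cube with vertices in $\Z^n$ and side $\lfloor d\rfloor$ which contains $z$. Let $d<1$. If $z$ belongs to a cube $Q^*$ of side at least $d$, take a subcube of $Q^*$ of side $d$ which contains $z$. Otherwise $z$ is within distance $\sqrt nd$ from a point $z'$ of one of the sets $v+{\sf C}_{\eps_v}$. In this case take the construction cube of that set which contains $z'$ and has side in $(\varrho_{\eps_v}d,d]$.

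\smallskip
Let now $x=(a,+)$, $y=(b,-)$ and $d=\sfd(x,y)$. There is $z\in K$ with $|a-z|\le d$. Since $J_{td}\le J_{tl}$ for $l\le d$, Claim 3 gives \eqref{eq:thick} with $D$ depending only on $n,p,\beta$. We conclude by Proposition \ref{prop:glue}.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\lambda\ge1$. If $q>p$ is close enough to $p$ and $\X_K$ satisfies the $q$-Poincar\'e inequality with constant $C_P$ and dilation $\lambda$, then $C_P\ge\exp(\beta/(q-p))$.
\end{proposition}

\begin{proof}
Put $s:=q-p$ and $o:=\big(\lfloor\frac{n-p}{3s}\rfloor,0,\dots,0\big)$, which is a point of $K$. Let $V$ be the set of those $v\in\Z^n$ for which $v+[0,1]^n$ meets $B_{\lambda+1}(o)$. Its cardinality depends only on $n$ and $\lambda$. If $s$ is small, then
\[
n-q\ge\frac{n-p}2\qquad\text{and}\qquad2s\le\eps_v\le4s\quad\text{for all }v\in V.
\]
For $N\ge1$ let $\cF$ consist of the following cubes, taken for all $v\in V$: the construction cubes of generation $N$, and the cubes $Q^*$ with $Q$ of generation less than $N$. This finite family covers $K\cap B_{\lambda+1}(o)$. For $v\in V$ and $\eps=\eps_v$, the sum of $l(Q)^{n-q}$ over the construction cubes of generation $j$ is
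\[
2^{nj}\varrho_\eps^{j(n-q)}=\varrho_\eps^{j(\eps-s)}\le2^{-js}.
\]
Passing from $Q$ to $Q^*$ multiplies each term by
\[
\eta_\eps^{n-q}\le\exp\Big(-\frac{H(n-p)}{8s}\Big)=\exp\Big(-\frac{9n\beta}{8s}\Big).
\]
So, for $N$ large enough and with a constant depending only on $n$ and $\lambda$,
\begin{equation}\label{eq:Delta}
\Delta:=\sum_{Q\in\cF}l(Q)^{n-q}\le\#V\Big(2^{-Ns}+e^{-\frac{9n\beta}{8s}}\sum_{j\ge0}2^{-js}\Big)\lesssim\frac1s\exp\Big(-\frac{9n\beta}{8s}\Big).
\end{equation}

Let $\psi$ be a Lipschitz function on $\R^n$ which equals $1$ on $B_\lambda(o)$ and vanishes outside $B_{\lambda+1}(o)$. Then $\psi\varphi_\cF$ vanishes on $K$. Let $u$ be its lift, and let $B$ be the ball of $\X_K$ with center $o$ and radius $1$. Since $o\in K$, the balls $B$ and $\lambda B$ consist of the two copies of the corresponding Euclidean balls.

The volume of $\bigcup_\cF3Q$ is at most $3^n\Delta$, which is less than $\omega_n/2$ for small $s$. Thus $u=0$ on at least half of $B$ and $u=1$ on at least a quarter of $B$, in measure. It follows that $\fint_B|u-u_B|\,\d\mm\ge1/4$. On the other hand $\fint_{\lambda B}(\lip u)^q\,\d\mm\le3^n\omega_n^{-1}\Delta$ by \eqref{eq:test}, and this is less than $1$ for small $s$. Since $q<n$, we obtain
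\[
\tfrac14\le C_P\,(3^n\omega_n^{-1}\Delta)^{1/n}.
\]
By \eqref{eq:Delta} this gives $C_P\gtrsim s^{1/n}\exp\big(\frac{9\beta}{8s}\big)$, and hence $C_P\ge\exp(\beta/s)$ for small $s$.
\end{proof}

The last two assertions of Theorem \ref{thm:main}(2) follow by comparing constants as $q\to p$. Inequality \eqref{eq:orlicz} gives a $q$-Poincar\'e constant $3C\exp\big(\frac{\kappa^2}{4p(q-p)}\big)$ with a fixed dilation, and this contradicts Proposition \ref{prop:lower} if $\kappa^2<4p\beta$. Set-pencils with uniform constants give a $q$-Poincar\'e constant $\lesssim q/(q-p)$ with a fixed dilation, by Lemma \ref{lem:pencil}, and this is again a contradiction. \qed

\subsection{The proof of Theorem \ref{thm:onepair}}
For $k\ge1$ consider the grid $G_k:=[0,1/k]^n\cap2^{-k}\Z^n$, and let $K:=\bigcup_kG_k$. This set is countable. It is also compact, since it accumulates only at the origin. Put $a:=(-2,0,\dots,0)$, $x:=(a,+)$ and $y:=(a,-)$, so that $\sfd(x,y)=4$ in $\X_K$.

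\smallskip
(1) Given $t\in(0,1]$, let $k\ge1$ be the smallest integer with $2^{-k}\le t$, and let $\nu$ be the uniform probability measure on $G_k$. The grid has at least $(2^k/k)^n$ points, and a ball of radius $s\ge2^{-k}$ contains at most $(3\cdot2^ks)^n$ of them. Hence $\nu(B_s(w))\le\min\{1,(3ks)^n\}$ for $s\ge t$. By \eqref{eq:J},
\[
J_{4t}(\nu)\lesssim k^{n-1}\le\big(1+\log_2(1/t)\big)^{n-1}\lesssim t^{1-p},
\]
where the last constant depends on $n$ and on $p>1$. So \eqref{eq:thick} holds, and Proposition \ref{prop:glue} applies.

\smallskip
(2) Let $1\le q<n$. Since $K$ is countable and compact, it is covered by a finite family $\cF$ of cubes centered on $K$ for which $\sum_\cF l(Q)^{n-q}$ is as small as we wish. We may assume that all the cubes $3Q$ are at distance at least $1$ from $a$. The lift $u$ of $\varphi_\cF$ satisfies $u(x)-u(y)=1$. The function $\lip u$ vanishes within distance $1$ from the poles, and elsewhere $R_{x,y}\le2/\omega_n$. By \eqref{eq:test},
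\[
\int(\lip u)^q\,\d\mm^L_{x,y}\lesssim\sum_{Q\in\cF}l(Q)^{n-q}
\]
for every $L$. Hence \eqref{eq:ptq} cannot hold.

\smallskip
(3) By Lemma \ref{lem:pencil}, a $p$-set-pencil with $p<n$ would give \eqref{eq:ptq} for $q\in(p,n)$, which contradicts (2). \qed

\end{document}
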